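# On the connectivity criterion for Cohen–Macaulay Hopf monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of White's *On Cohen–Macaulay Hopf monoids in species* characterizes relatively Cohen–Macaulay structures by a purity and connectivity condition on minors. We show that this theorem is false, by an acyclic mixed graph on five vertices. We then prove a corrected theorem, in the same generality, with one application of the Künneth formula. Once degenerate cases are repaired, White's condition is equivalent to Serre's condition $(S_3)$. It is therefore necessary, and we give cases in which it is sufficient. No criterion independent of the field can hold in general.

## 1 Introduction

The $h$-vector of a polynomial $p$ of degree $n$ is defined by
$$\sum_{k\ge0}p(k)x^k=\frac{h_0+h_1x+\dots+h_nx^n}{(1-x)^{n+1}}.$$
Which counting polynomials have a nonnegative $h$-vector? Chromatic polynomials do [5]. One explanation is that Steingrímsson's coloring complex [11] is Cohen–Macaulay, as Jonsson proved [7].

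White [12, 13] generalized the coloring complex. Given a linearized Hopf monoid $\mathbf H$ and a geometric Hopf submonoid $\mathbf S$, he attaches to each structure $h$ a pair of complexes $\Gamma(h)\subseteq\Sigma(h)$. If the pair is relatively Cohen–Macaulay, the associated counting polynomial has a nonnegative $h$-vector. Write $d(h)=\dim\Sigma(h)$. Under his standing assumption that $\mathbf H$ is Cohen–Macaulay, his main theorem asserts the following.

**Claim** ([12, Theorem 1]). *A structure $h$ is relatively Cohen–Macaulay if and only if, for each minor $m$ of $h$ on at least two elements, $\Gamma(m)$ is connected and pure of dimension $d(m)-1$.*

**The Claim is false, so it cannot be proved at full strength.** This paper refutes it and proves a corrected statement.

Read literally, the "only if" direction fails for small reasons: $\Gamma$ has no faces for an edgeless graph, and it consists of six points for a triangle. We repair the condition as follows.

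> **(C)** For every relevant minor $m$ of $h$ that is not an $\mathbf S$-structure, all facets of $\Gamma(m)$ have dimension at least $d(m)-1$, and $\Gamma(m)$ is connected if $d(m)\ge2$.

Relevant minors are defined in Section 3. In the applications of [12], $\Gamma(h)$ contains no facet of $\Sigma(h)$. In that case every minor is relevant, and (C) is White's condition with two exemptions: $\Gamma(m)$ may have no faces, and it need not be connected in dimension at most $0$.

**Theorem 1.** *Let $\mathbf H$ be a Cohen–Macaulay linearized Hopf monoid, $\mathbf S$ a geometric Hopf submonoid, and $h$ an $\mathbf H$-structure on a nonempty finite set $N$.*

*(a) The structure $h$ is relatively Cohen–Macaulay if and only if $\widetilde H_i(\Gamma(m))=0$ for every relevant minor $m$ and every $i<d(m)-1$.*

*(b) Condition (C) holds if and only if $(\Sigma(h),\Gamma(h))$ satisfies Serre's condition $(S_3)$.*

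*(c) Condition (C) is necessary for $h$ to be relatively Cohen–Macaulay. It is sufficient when $d(h)\le2$, and in particular when $|N|\le4$.*

The bound in (c) is sharp. For $n\ge5$, let $g_n$ be the cycle on $\{1,\dots,n\}$ with directed edges $(1,2),(2,3)$ and undirected edges $\{3,4\},\dots,\{n-1,n\},\{n,1\}$.

**Theorem 2.** *In the Cohen–Macaulay Hopf monoid of acyclic mixed graphs, let $\mathbf S$ consist of the graphs without undirected edges. Then $\Gamma(g_n)$ is connected and pure of dimension $d(g_n)-1$, and every minor of $g_n$ other than $g_n$ is relatively Cohen–Macaulay. However, $g_n$ is not relatively Cohen–Macaulay over any field.*

This refutes the Claim however its condition is read in degenerate cases. The "only if" direction, applied to the smaller minors of $g_5$, would show that each of them passes the test. The two-dimensional complex $\Gamma(g_5)$ passes it unambiguously. The "if" direction would then make $g_5$ relatively Cohen–Macaulay.

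The reduction to minors in Theorem 1(a) is announced in [12, Section 6], with a Mayer–Vietoris proof deferred to a full version. We use instead the classical fact that links in order complexes are joins of intervals [2, 4]. Its algebraic counterpart appears in the study of Koszul incidence algebras [10].

The closest earlier work is White's later paper [14]. It proves Serre conditions for mixed graphs in terms of the number of undirected edges on mixed cycles, and it gives $(S_{n-2})$ for $g_n$. We take the use of Serre conditions and mixed cycles from there. We have not seen the failure of the Claim pointed out before.

Sections 2 and 3 give the definitions and treat strong colorings and cocommutative Hopf monoids. Section 4 proves Theorem 2, and Section 5 shows that the answer can depend on the field. Section 6 proves Theorem 1, using only the definitions.

## 2 Linearized Hopf monoids

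Fix a field $\mathbb K$. We follow [12], and refer to [1] for the Hopf monoid axioms.

A *linearized Hopf monoid* is a set species $\mathbf H$ whose linearization $\mathbb K\mathbf H$ is a Hopf monoid with two properties. A product of structures is a structure. For $h\in\mathbf H_N$ and $S\subseteq N$, the coproduct $\Delta_{S,N\setminus S}(h)$ is either zero or a tensor of structures $h|_S\otimes h/S$.

If $S\subsetneq T\subseteq N$ and $\Delta_{S,T\setminus S,N\setminus T}(h)\ne0$, its middle factor $h|_T/S$ is a *minor* of $h$.

A Hopf submonoid $\mathbf S$ is *geometric* if a product lies in $\mathbf S$ exactly when both factors do, and $h|_S$ and $h/S$ lie in $\mathbf S$ whenever they exist and $h$ lies in $\mathbf S$.

Our main example is the Hopf monoid $\mathbf M$ of *acyclic mixed graphs*. These are simple graphs in which some edges are directed, with no cycle of consistently directed edges. The product is disjoint union. The coproduct $\Delta_{S,N\setminus S}(g)$ is zero if some directed edge $(u,v)$ has $u\in S$ and $v\notin S$. Otherwise it is the tensor product of the two induced subgraphs.

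We use two geometric submonoids of $\mathbf M$. The edgeless graphs form $\mathbf E$, which gives strong colorings. The graphs without undirected edges form $\mathbf D$, which gives weak colorings.

## 3 Cohen–Macaulay Hopf monoids

Homology is taken over $\mathbb K$, using augmented chain complexes. We distinguish the *void* complex, which has no faces and no homology, from $\{\emptyset\}$, which has $\widetilde H_{-1}=\mathbb K$. The link of a nonface is void.

Following [9], a pair $\Gamma\subseteq\Sigma$ satisfies *Serre's condition* $(S_\ell)$ if
$$\widetilde H_i(\operatorname{link}_\Sigma\sigma,\operatorname{link}_\Gamma\sigma)=0\quad\text{for all }\sigma\in\Sigma\text{ and }i<\min(\ell-1,\dim\operatorname{link}_\Sigma\sigma).$$
The pair is *relatively Cohen–Macaulay* if this holds with $\ell=\infty$. Taking $\Gamma$ void defines a Cohen–Macaulay complex. Such complexes are pure, and they include all triangulations of balls, spheres and skeleta of simplices [4, Section 11].

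A *flag* of $h\in\mathbf H_N$ is a chain $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k=N$ whose iterated coproduct is nonzero. In that case
$$\Delta_{S_1,S_2\setminus S_1,\dots,N\setminus S_{k-1}}(h)=m_1\otimes\dots\otimes m_k,\qquad m_j=h|_{S_j}/S_{j-1}.$$
We call the $m_j$ the *pieces* of the flag. The flag is *proper* if all its pieces are $\mathbf S$-structures. Coassociativity shows that coarsenings of flags are flags, and it gives the following rule.

> **(R)** Refining a flag amounts to choosing, independently, a flag of each piece. The pieces of the refinement are the pieces of the chosen flags.

Since $\mathbf S$ is closed under minors, refinements of proper flags are proper.

Identify a flag with the face $\{S_1,\dots,S_{k-1}\}$. The flags form a complex $\Sigma(h)$, and the improper flags form a subcomplex $\Gamma(h)=\Gamma_{\mathbf S}(h)$. This subcomplex is void exactly when $h$ is an $\mathbf S$-structure. These are the complexes of [12], where the existence of the pieces is taken for granted; iterated coproducts are used explicitly in [13].

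We call $\mathbf H$ *Cohen–Macaulay* if every $\Sigma(h)$ is, and $h$ *relatively Cohen–Macaulay* if $(\Sigma(h),\Gamma(h))$ is. A minor $h|_T/S$ is *relevant* if some proper flag of $h$ contains both $S$ and $T$. If all facets of $\Sigma(h)$ are proper, then all minors are relevant.

We now describe these complexes for a mixed graph $g$ on a set $N$ of size $n$. Work in $V=\{x\in\mathbb R^N:\sum_v x_v=0\}$. Grouping unit vectors by their chains of sublevel sets $\{v:x_v\le t\}$ gives the usual Coxeter triangulation of the unit sphere. In it, $\Sigma(g)$ is the part of the sphere lying in the cone
$$P(g)=\{x\in V: x_u\ge x_v\text{ for each directed edge }(u,v)\}.$$
The pieces of the flag of $x$ are the subgraphs induced on the level sets of $x$.

A polyhedral cone of dimension $r$ that is not a linear subspace meets the unit sphere in an $(r-1)$-ball. Acyclicity makes $P(g)$ full-dimensional, so $\Sigma(g)$ is a ball or sphere of dimension $n-2$. Thus $\mathbf M$ is Cohen–Macaulay.

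The next result is deduced from the Claim in [12], and it remains true. We adapt the argument by regions for ordinary graphs [6]; the regions of a mixed graph appear in [3].

**Proposition 3.** *Every acyclic mixed graph is relatively Cohen–Macaulay with respect to $\mathbf E$.*

*Proof.* By Theorem 1(a), it suffices to show that $\widetilde H_i(\Gamma_{\mathbf E}(g))=0$ for $i<n-3$, for every $g$ on $n$ vertices. If $g$ is edgeless, the complex is void.

Otherwise, the complement of $\Gamma_{\mathbf E}(g)$ in $\Sigma(g)$ consists of the unit vectors with $x_u>x_v$ on directed edges and $x_u\ne x_v$ on undirected edges. Fixing the signs of these differences splits the complement into disjoint open convex subsets of open hemispheres. Each is an open $(n-2)$-ball. The homology of the pair is the reduced homology of the one-point compactification of this complement, which is a wedge of $(n-2)$-spheres. The long exact sequence of the pair gives the required vanishing. ∎

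It follows that the repaired Claim holds for a class of Hopf monoids that includes graphs, and hypergraphs under restriction.

**Corollary 4.** *Suppose that $\mathbf H$ is cocommutative and that no coproduct $\Delta_{S,T}$ vanishes on a structure. Then $h$ is relatively Cohen–Macaulay if and only if (C) holds.*

*Proof.* Each $\Sigma(h)$ is the whole Coxeter sphere, so $\mathbf H$ is Cohen–Macaulay and (C) is necessary by Theorem 1(c).

Assume (C). Cocommutativity gives $h|_T/S=h|_{T\setminus S}$. Let $\mathcal A$ be the family of minimal nonempty sets $A$ with $h|_A\notin\mathbf S_A$. A flag is proper exactly when no difference $S_j\setminus S_{j-1}$ contains a member of $\mathcal A$.

If $\mathcal A$ contains a singleton, then $\Gamma(h)=\Sigma(h)$ and all the relative homology vanishes. Otherwise all minors are relevant. For $A\in\mathcal A$ we have $\Gamma(h|_A)=\{\emptyset\}$ and $d(h|_A)=|A|-2$, so (C) forces $|A|=2$. Hence $(\Sigma(h),\Gamma(h))$ is the pair of the graph with edge set $\mathcal A$, and Proposition 3 applies. ∎

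## 4 Weak colorings of acyclic mixed graphs

In this section $\Gamma=\Gamma_{\mathbf D}$. For an undirected edge $e=uv$ of $g$, let $\Gamma_e$ be the subcomplex of $\Sigma(g)$ on which $x_u=x_v$. Then $\Gamma(g)=\bigcup_e\Gamma_e$.

We use the nerve theorem [4, Theorem 10.6]: if a finite complex is covered by subcomplexes whose nonempty intersections are all contractible, it is homotopy equivalent to the nerve of the cover.

**Lemma 5.** *Suppose $g$ has a directed edge. Let $F$ be a nonempty set of undirected edges which, together with all the directed edges, forms a forest. Then $\bigcap_{e\in F}\Gamma_e$ is a ball.*

*Proof.* Delete a directed edge $(u,v)$ from the forest. Let $x$ be the indicator vector of the component of $u$, minus its mean. Then $x_u>x_v$, and $x$ is constant on every other edge of the forest. So the subcone of $P(g)$ cut out by the equations of $F$ contains $x$ but not $-x$. It is therefore not a linear subspace, and it meets the sphere in a ball. ∎

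*Proof of Theorem 2.* Let $U$ be the set of the $n-2$ undirected edges of $g_n$. By Lemma 5, $\bigcap_{e\in F}\Gamma_e$ is a ball whenever $\emptyset\ne F\subsetneq U$. For $F=U$, the conditions
$$x_1\ge x_2\ge x_3=x_4=\dots=x_n=x_1$$
force $x=0$ in $V$, so the intersection contains no point. The nerve is thus the boundary of a simplex with $n-2$ vertices, and
$$\Gamma(g_n)\simeq\mathbb S^{n-4}.$$
Since $n\ge5$, this complex is connected. Each $\Gamma_e$ is isomorphic to the complex $\Sigma$ of the acyclic mixed graph obtained by contracting $e$, so it is an $(n-3)$-ball. Hence $\Gamma(g_n)$ is pure of dimension $n-3=d(g_n)-1$.

As $\Sigma(g_n)$ is a ball,
$$\widetilde H_{n-3}(\Sigma(g_n),\Gamma(g_n))\cong\widetilde H_{n-4}(\Gamma(g_n))=\mathbb K.$$
Since $n-3<d(g_n)$, the relative Cohen–Macaulay condition fails at the empty face.

Every other minor $m$ is an induced subgraph on fewer vertices, and hence a forest. There are three cases.

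- If $m$ has no undirected edge, then $\Gamma(m)$ is void.
- If $m$ has no directed edge, then $\Gamma(m)=\Gamma_{\mathbf E}(m)$, and the proof of Proposition 3 applies.
- If $m$ has both kinds of edge, Lemma 5 applies to every $F$. The nerve is a simplex, so $\Gamma(m)$ is contractible.

In each case $\widetilde H_i(\Gamma(m))=0$ for $i<d(m)-1$. This family of minors is closed under taking minors, so each member is relatively Cohen–Macaulay by Theorem 1(a). ∎

The failure for $g_5$ can also be checked by counting. A weak $k$-coloring is a map $f$ to $\{1,\dots,k\}$ with $f(1)\ge f(2)\ge f(3)$ that gives different colors to the ends of each undirected edge.

There are $\binom{k+2}{3}$ choices for the first three colors, and $k$ of them have $f(1)=f(3)$. Each of those $k$ extends in $k^2-3k+2$ ways, and each of the others in $k^2-3k+3$ ways. So the weak chromatic polynomial is
$$\binom{k+2}{3}(k^2-3k+3)-k.$$
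Its values at $k=0,\dots,5$ are $0,0,2,27,136,450$, and its $h$-vector is
$$(0,0,2,15,4,-1).$$
Thus (C) does not even imply that the $h$-vector is nonnegative.

The faulty step in [12] is the lemma in its Section 6, which passes from connectivity to the vanishing of all homology below the top dimension. The complex $\Gamma(g_5)$ satisfies the hypotheses of that lemma, but it is two-dimensional and homotopy equivalent to a circle.

## 5 Coloring problems

One might hope to replace (C) with a better combinatorial condition. The next result shows that the homology in Theorem 1(a) cannot be avoided in general. We use a variant of White's Hopf monoid of coloring problems, introduced in the first version of [13].

Let $\mathbf Q_N$ consist of the pairs $(M,\mathcal F)$ with the following properties.

- $M$ is a family of subsets of $N$ containing $\emptyset$ and $N$, whose order complex is Cohen–Macaulay over every field.
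- $\mathcal F$ is a set of intervals $[S,T]$ of $M$ with $S\ne T$, closed under enlarging intervals.

The product of $(M,\mathcal F)$ and $(M',\mathcal F')$ has poset $M\times M'$, realized by disjoint unions. Its distinguished intervals are the $I\times I'$ with $I\in\mathcal F$ or $I'\in\mathcal F'$. The coproduct $\Delta_{S,N\setminus S}$ is zero if $S\notin M$. Otherwise it restricts the data to $[\emptyset,S]$ and to $[S,N]$, removing $S$ from the sets of the latter.

Intervals and products of bounded Cohen–Macaulay posets are Cohen–Macaulay [2], so these operations are well defined. They are associative and coassociative. They are compatible because intervals of a product are products of intervals. Thus $\mathbb K\mathbf Q$ is a connected bimonoid, and hence a Hopf monoid.

The complex $\Sigma(M,\mathcal F)$ is the order complex of $M\setminus\{\emptyset,N\}$, so $\mathbf Q$ is Cohen–Macaulay. The pairs with $\mathcal F=\emptyset$ form a geometric submonoid $\mathbf S$.

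**Theorem 6.** *For every pure simplicial complex $X$ of dimension $r\ge0$, there is a $\mathbf Q$-structure $h$, independent of $\mathbb K$, with the following properties. It is relatively Cohen–Macaulay over $\mathbb K$ if and only if $X$ is Cohen–Macaulay over $\mathbb K$. It satisfies (C) if and only if all links of positive dimension in $X$ are connected.*

*Proof.* Choose $N$ containing the vertices of $X$, with $|N|\ge r+3$. Let $h=(M,\mathcal F)$, where
$$M=\{S\subseteq N:|S|\le r+2\}\cup\{N\},\qquad\mathcal F=\{[S,N]:S\in X\}.$$
The order complex of $M\setminus\{\emptyset,N\}$ is the barycentric subdivision of the $(r+1)$-skeleton of a simplex, so $h\in\mathbf Q_N$.

A flag is improper exactly when its largest set other than $N$ lies in $X$. Hence all facets are proper and all minors are relevant.

The minors outside $\mathbf S$ are the $h/S$ with $S\in X$. For these, $\Gamma(h/S)$ is the barycentric subdivision of $\operatorname{link}_XS$, which is pure of dimension $r-|S|=d(h/S)-1$. Both assertions now follow from Theorem 1(a) and the definition of (C). ∎

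If $X$ triangulates the real projective plane, then $h$ satisfies (C), but it is relatively Cohen–Macaulay exactly when $\operatorname{char}\mathbb K\ne2$. So no condition independent of the field characterizes the relatively Cohen–Macaulay structures of all Cohen–Macaulay Hopf monoids.

## 6 Proof of Theorem 1

Let $B(m)$ be the augmented chain complex of the pair $(\Sigma(m),\Gamma(m))$, graded by the number of vertices of a face. Its basis is the set of proper flags of $m$. Put $t(m)=d(m)+1\ge0$.

**Lemma 7.** *Let $1\le\ell\le\infty$. The pair $(\Sigma(h),\Gamma(h))$ satisfies $(S_\ell)$ if and only if every relevant minor $m$ satisfies*
$$\widetilde H_i(\Gamma(m))=0\quad\text{for }i<\min(\ell-2,\,d(m)-1).\tag{1}$$
*Moreover, the pair of each relevant minor occurs as a link in $(\Sigma(h),\Gamma(h))$.*

*Proof.* The complex $\Sigma(m)$ has no reduced homology below dimension $d(m)$. So the long exact sequence gives $H_j(B(m))\cong\widetilde H_{j-2}(\Gamma(m))$ for $j<t(m)$. Hence (1) is equivalent to
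$$H_j(B(m))=0\quad\text{for }j<\min(\ell,t(m)).\tag{2}$$

Let $\sigma$ be a flag of $h$ with pieces $m_1,\dots,m_k$. By (R), its link in $\Sigma(h)$ is the join $\Sigma(m_1)*\dots*\Sigma(m_k)$. A face of this join lies outside the link in $\Gamma(h)$ exactly when all $k$ of its components are proper. So the chain complex of the pair of links, graded by number of vertices, is
$$B(m_1)\otimes\dots\otimes B(m_k).\tag{3}$$
Condition $(S_\ell)$ at $\sigma$ says that (3) has no homology in degrees below $\min(\ell,\sum_a t(m_a))$.

Assume (2) for all relevant minors. If $\sigma$ has no proper refinement, then (3) is zero. Otherwise every $m_a$ is relevant. By the Künneth formula, the homology of (3) then lies in degrees at least
$$\sum_a\min(\ell,t(m_a))\ \ge\ \min\Bigl(\ell,\sum_a t(m_a)\Bigr).$$
This proves $(S_\ell)$.

Conversely, let $m=h|_T/S$ be relevant. Refine a proper flag through $S$ and $T$ to a facet, which is still proper. Then delete the sets strictly between $S$ and $T$. One piece of the resulting flag is $m$. Every other piece is an $\mathbf S$-structure whose complex $\Sigma$ is $\{\emptyset\}$. The pair of links at this flag is therefore $(\Sigma(m),\Gamma(m))$, and $(S_\ell)$ at this flag is (2). ∎

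*Proof of Theorem 1.* Part (a) is Lemma 7 with $\ell=\infty$.

For (b), take $\ell=3$. Condition (1) is automatic when $\Gamma(m)$ is void. Otherwise it says that $\Gamma(m)$ has a vertex if $d(m)\ge1$, and is connected if $d(m)\ge2$. Both statements follow from (C), so (C) implies $(S_3)$.

Now assume $(S_3)$. The connectivity in (C) follows from (1). Suppose that, for some relevant $m$, a facet $\tau$ of $\Gamma(m)$ has dimension at most $d(m)-2$. Since $\Sigma(m)$ is pure, $L=\operatorname{link}_{\Sigma(m)}\tau$ has dimension at least $1$, while $\operatorname{link}_{\Gamma(m)}\tau=\{\emptyset\}$. A link in a link is again a link, so by Lemma 7 the pair $(L,\{\emptyset\})$ is a link in $(\Sigma(h),\Gamma(h))$. But $\widetilde H_0(L,\{\emptyset\})$ is the unreduced group $H_0(L)$, which is nonzero. This contradicts $(S_3)$.

Part (c) follows from (b). The relative Cohen–Macaulay property always implies $(S_3)$, and the two definitions coincide when $d(h)\le2$. Finally, $d(h)\le|N|-2$. ∎

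## 7 Future work

1. Which acyclic mixed graphs are relatively Cohen–Macaulay with respect to $\mathbf D$? Can the answer depend on the field?
2. Which double posets are relatively Cohen–Macaulay? The inversion-to-descent condition of [12, Section 5] is not sufficient. Take $a,b<_1c,d$, and let $c<_2a$ and $d<_2b$ be the only relations of the second order. This is an oriented poset with a cycle in the sense of McNamara [8]. Both inversions are descents, yet its enumerator is $F_{22}+F_{211}+2F_{121}+F_{112}-F_{1111}$.
3. Beyond Corollary 4, which hypotheses on $\mathbf H$ make (C) sufficient?
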